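\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainpart}{Theorem 1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\la{{\lambda}}
\def\st{{\tilde s}}
\def\gb{{\overline g}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}

\title[Characters and characteristic polynomials]{Symmetric group characters
from characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Orellana and Zabrocki that the
irreducible characters of the symmetric groups are the evaluations of a basis
of the symmetric functions, and that this basis has three characterizations.
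Factoring $1+y_1+\cdots+y_\ell$ into powers of binomials turns the Frobenius
character formula into a product of characteristic polynomials. This
constructs the basis, and the rest of the proof is linear algebra. The
stability theorems of Littlewood and Murnaghan are obtained along the way.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The trace of a matrix on an irreducible polynomial $GL_n$-module $W^\la$ is
the Schur function $s_\la$ of its eigenvalues. The symmetric group $S_n$ sits
inside $GL_n$ as the permutation matrices, and one may ask whether its
irreducible modules $S^\nu$, with characters $\chi^\nu$, can be described in
the same way. Orellana and Zabrocki \cite{OZ} showed that they can, by
symmetric functions that do not depend on $n$. Their basis was found
independently by Assaf and Speyer \cite{AS}.

For $n\geq|\la|+\la_1$, write $\la[n]$ for the partition $(n-|\la|,\la)$.
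Two families of multiplicities enter the theorem. For $n$ large, they are
defined by
\begin{equation}\label{eq:mult}
W^\la\!\downarrow^{GL_n}_{S_n}\;\simeq\;\bigoplus_\mu
\big(S^{\mu[n]}\big)^{\oplus r_{\la\mu}}
\qquad\text{and}\qquad
S^{\la[n]}\otimes S^{\mu[n]}\;\simeq\;\bigoplus_\nu
\big(S^{\nu[n]}\big)^{\oplus \gb_{\la\mu}^\nu}.
\end{equation}
These are the stable restriction coefficients and the stable Kronecker
coefficients. That they are eventually independent of $n$ goes back to
Littlewood \cite{Lit} and Murnaghan \cite{Mur}. We do not assume this, since it
will come out of the proof.

\begin{theorem}[{\cite[Theorem 1]{OZ}}]\label{th:main}
The ring of symmetric functions has an inhomogeneous basis $\{\st_\la\}$ with
the following three properties. Each of the three determines it among all
families of symmetric functions indexed by partitions.
\begin{enumerate}
\item Whenever $n\geq|\la|+\la_1$ and $w\in S_n$, the value of $\st_\la$ at
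the eigenvalues of the permutation matrix of $w$ is $\chi^{\la[n]}(w)$.
\item For all $\la$, we have $s_\la=\sum_\mu r_{\la\mu}\st_\mu$.
\item For all $r\geq1$, we have $s_{1^r}=\st_{1^r}+\st_{1^{r-1}}$, and for all
$\la$ and $\mu$, we have $\st_\la\st_\mu=\sum_\nu\gb_{\la\mu}^\nu\st_\nu$.
\end{enumerate}
\end{theorem}

The idea of our proof is the following. The Frobenius formula for
$\chi^{\la[n]}(w)$ has a factor $1+y_1^k+\cdots+y_\ell^k$ for each $k$-cycle of
$w$. The polynomial $\det(1-uw)$, which depends only on the eigenvalues of $w$,
has a factor $1-u^k$ for each $k$-cycle. So if we write $1+y_1+\cdots+y_\ell$ as
a product of powers of binomials $1-u$, with $u$ a monomial, then the Frobenius
formula becomes a symmetric function of the eigenvalues in which $n$ does not
appear. Any power series with constant term $1$ has such a factorization, and
the values of the exponents play no role.

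Several approaches to the basis are in the literature. The proof in \cite{OZ}
builds an auxiliary basis from multiset partitions, inverts a Kostka matrix,
and proves an interpolation lemma. It then uses Littlewood's plethystic formula
for part (2), and Murnaghan's theorem together with a comparison to
Littlewood--Richardson coefficients for part (3). Assaf and Speyer \cite{AS}
start from Littlewood's theorem that the matrix $(r_{\la\mu})$ is stable and
unitriangular, and they invert it. Lee \cite{Lee} and Thibon \cite{Th} also
establish a unitriangular expansion and invert it, by means of the Frobenius
transform and of inner plethysm, respectively.

The most direct earlier route that we know goes through character polynomials;
see \cite[Section 5]{OZ} and the paper of Narayanan, Paul, Prasad and
Srivastava \cite{NPPS}. It starts from Macdonald's formula for
$\chi^{\la[n]}$ as a polynomial in the cycle counts
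\cite[Example I.7.14]{Mac}, and identifies the ring of such polynomials with
the symmetric functions by M\"obius inversion. In \cite{NPPS} the basis
property comes from the leading coefficients of these polynomials, and
stability from a computation of their moments.

The proof below needs no auxiliary basis, no polynomials in the cycle counts,
no M\"obius inversion, plethysm or interpolation, and no triangularity
statement. It occupies Section \ref{sec:proof} and uses only the textbook facts
listed in Section \ref{sec:notation}. It gives part (1) at once in the full
range $n\geq|\la|+\la_1$.

Some of the ingredients have appeared before. Setting one variable of the
Frobenius formula equal to $1$ is the classical source of character
polynomials. The dimension count in Proposition \ref{prop:basis} was used for
character polynomials by Gaetz and Ryba \cite{GR}. When its exponents are made
explicit in terms of the free Lie algebra, our formula \eqref{eq:def} is
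equivalent to the Schur expansion of $\st_\la$ found in \cite{AS} and derived
again in \cite{Lee, Ry, Th}. In particular, Thibon \cite{Th} uses a plethystic
form of Lemma \ref{lem:factor} to invert Littlewood's formula, and he uses the
identity $1+y=(1-y^2)/(1-y)$ for the one-variable case. Our contribution is to
take the product as the definition, to check it directly against the Frobenius
formula, and to deduce the whole theorem from this check.

\section{Notation and Preliminaries}\label{sec:notation}

A partition $\la$ has size $|\la|$ and length $\ell(\la)$, and we put $\la_1=0$
if $\la$ is empty. We identify $w\in S_n$ with its permutation matrix. A
product over $c$ is taken over the cycles of $w$, including fixed points, and
$|c|$ is the length of $c$. We write $[y^\la]\,F$ for the coefficient of
$y_1^{\la_1}\cdots y_\ell^{\la_\ell}$ in $F$.

\subsection{The ring of symmetric functions}
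Let $Sym=\QQ[e_1,e_2,\ldots]$, where $e_r=s_{1^r}$ is the elementary symmetric
function of degree $r$, and let $h_r$ be the complete symmetric function. The
space $Sym_{\leq d}$ of elements of degree at most $d$ has the basis
$\{s_\la:|\la|\leq d\}$. For $f\in Sym$, let $f[w]$ be the value of $f$ at the
eigenvalues of $w$. The map $f\mapsto f[w]$ is a ring homomorphism, and we
apply it to power series one coefficient at a time. Put
\[
D(t)=\sum_{r\geq0}(-1)^re_rt^r,\qquad\text{so that}\qquad
D(t)^{-1}=\sum_{r\geq0}h_rt^r .
\]
The eigenvalues of a $k$-cycle are the $k$-th roots of unity, and therefore
\begin{equation}\label{eq:det}
D(t)[w]=\det(1-tw)=\prod_c\big(1-t^{|c|}\big).
\end{equation}

\subsection{Characters}
The irreducible characters of $S_n$ are linearly independent, a module is
determined by its character, and the trace of $w$ on $W^\la$ is $s_\la[w]$.

The Frobenius formula \cite[(4.10)]{FH} states that if
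$\nu=(\nu_0,\nu_1,\ldots,\nu_\ell)$ is a partition of $n$ and $w\in S_n$, then
$\chi^\nu(w)$ is the coefficient of
$y_0^{\nu_0}y_1^{\nu_1}\cdots y_\ell^{\nu_\ell}$ in
\begin{equation}\label{eq:frob}
\prod_{0\leq i<j\leq\ell}\Big(1-\frac{y_j}{y_i}\Big)\;
\prod_c\big(y_0^{|c|}+y_1^{|c|}+\cdots+y_\ell^{|c|}\big).
\end{equation}

For the first identity in part (3), we also recall that
\begin{equation}\label{eq:hook}
e_r[w]=\chi^{(n-r,1^r)}(w)+\chi^{(n-r+1,1^{r-1})}(w)
\qquad(1\leq r<n,\ w\in S_n).
\end{equation}
Indeed, the left side is the character of $\bigwedge^r\CC^n$. The basis of
wedge products shows that this module is induced from
$\mathrm{sgn}\boxtimes\mathbf 1$ on $S_r\times S_{n-r}$, and the Pieri rule
$e_rh_{n-r}=s_{(n-r,1^r)}+s_{(n-r+1,1^{r-1})}$ decomposes it
\cite[Sections I.5 and I.7]{Mac}.

\section{The irreducible character basis from a product formula}\label{sec:proof}

In this section we construct the functions $\st_\la$ and prove Theorem
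\ref{th:main} one part at a time. Throughout, $u$ runs over the monomials other
than $1$ in the variables $y_1,\ldots,y_\ell$.

\begin{lemma}\label{lem:factor}
There are integers $a_u$ such that, as formal power series,
\begin{equation}\label{eq:factor}
1+y_1+\cdots+y_\ell=\prod_u(1-u)^{a_u}.
\end{equation}
\end{lemma}

\begin{proof}
Start from the empty product $1$ and take the monomials in order of increasing
degree. Multiplying a series with constant term $1$ by $(1-u)^a$ subtracts $a$
from the coefficient of $u$ and changes no other coefficient in degree at most
$\deg u$. So exactly one integer $a_u$ makes the coefficient of $u$ correct,
and later factors do not disturb it.
\end{proof}

\begin{definition}
For a partition $\la$ of length $\ell$, let
\[
\Delta=\prod_{i=1}^\ell(1-y_i)\prod_{1\leq i<j\leq\ell}\Big(1-\frac{y_j}{y_i}\Big),
\qquad
K=\prod_uD(u)^{a_u}\in Sym[[y_1,\ldots,y_\ell]],
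\]
and define
\begin{equation}\label{eq:def}
\st_\la=[y^\la]\,\Delta K .
\end{equation}
\end{definition}

For every integer $a$, the series $D(t)^a$ has constant term $1$ and its
coefficient of $t^r$ is homogeneous of degree $r$. Hence the product $K$
converges formally, and the coefficient in $K$ of a monomial of degree $d$ lies
in $Sym_{\leq d}$. Since $\Delta$ is a Laurent polynomial whose terms have
nonnegative total degree, we get $\st_\la\in Sym_{\leq|\la|}$.

\begin{example}
For $\ell=0$ we get $\st_{()}=1$. For $\ell=1$ the factorization is
$1+y=(1-y^2)/(1-y)$, so that $\st_r=[y^r]\,(1-y)D(y^2)/D(y)$. Thus
$\st_1=h_1-1$ and $\st_2=h_2-2h_1$. In particular, the family is inhomogeneous.
\end{example}

\begin{prop}\label{prop:eval}
If $n\geq|\la|+\la_1$ and $w\in S_n$, then $\st_\la[w]=\chi^{\la[n]}(w)$.
\end{prop}

\begin{proof}
Apply \eqref{eq:det}, and then \eqref{eq:factor} with each $y_i$ replaced by
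$y_i^{|c|}$:
\[
K[w]=\prod_c\prod_u\big(1-u^{|c|}\big)^{a_u}
=\prod_c\big(1+y_1^{|c|}+\cdots+y_\ell^{|c|}\big).
\]
Hence $\Delta\cdot K[w]$ is the expression \eqref{eq:frob} at $y_0=1$. That
expression is homogeneous of degree $n$, so $[y^\la]\,\Delta\cdot K[w]$ is the
coefficient of $y_0^{n-|\la|}y^\la$ in \eqref{eq:frob}. This coefficient is
$\chi^{\la[n]}(w)$.
\end{proof}

\begin{prop}\label{prop:basis}
For every $d\geq0$, the set $\{\st_\mu:|\mu|\leq d\}$ is a basis of
$Sym_{\leq d}$. Moreover, if $f=\sum_{|\mu|\leq d}b_\mu\st_\mu$, then for every
$n\geq2d$ the expansion of the class function $w\mapsto f[w]$ into irreducible
characters of $S_n$ is $\sum_{|\mu|\leq d}b_\mu\chi^{\mu[n]}$.
\end{prop}

\begin{proof}
If $|\mu|\leq d$ and $n\geq2d$, then $n\geq|\mu|+\mu_1$, so the second
statement follows from Proposition \ref{prop:eval}. The characters
$\chi^{\mu[n]}$ are distinct, and therefore $f=0$ forces every $b_\mu$ to
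vanish. So the $\st_\mu$ with $|\mu|\leq d$ are linearly independent. They lie
in $Sym_{\leq d}$, and their number is its dimension.
\end{proof}

It follows that $\{\st_\la\}$ is a basis of $Sym$, and that
\begin{equation}\label{eq:vanish}
\text{if $f[w]=0$ for all $w\in S_n$ and all large $n$, then $f=0$.}
\end{equation}
We can now read off the three characterizations.

\begin{mainpart}[Part (1)]
For each $\la$, the function $\st_\la$ is the only $f\in Sym$ such that
$f[w]=\chi^{\la[n]}(w)$ for all $n\geq|\la|+\la_1$ and all $w\in S_n$.
\end{mainpart}

\begin{proof}
By Proposition \ref{prop:eval}, $\st_\la$ has this property. If $f$ has it too,
apply \eqref{eq:vanish} to $f-\st_\la$.
\end{proof}

\begin{mainpart}[Part (2)]
The multiplicities $r_{\la\mu}$ in \eqref{eq:mult} do not depend on $n$ once
$n\geq2|\la|$, and $\{\st_\mu\}$ is the only family of symmetric functions with
$s_\la=\sum_\mu r_{\la\mu}\st_\mu$ for all $\la$.
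\end{mainpart}

\begin{proof}
The class function $w\mapsto s_\la[w]$ is the character of the restriction of
$W^\la$ to $S_n$. By Proposition \ref{prop:basis} with $f=s_\la$, its
multiplicities for every $n\geq2|\la|$ are the coefficients of $s_\la$ in the
basis $\{\st_\mu\}$. This gives both the stability and the expansion.

Suppose that $\{t_\mu\}$ satisfies the same equations, and let
$\phi:Sym\to Sym$ be the linear map with $\phi(\st_\mu)=t_\mu$. Then $\phi$
fixes every $s_\la$, so it is the identity.
\end{proof}

\begin{mainpart}[Part (3)]
The multiplicities $\gb_{\la\mu}^\nu$ in \eqref{eq:mult} do not depend on $n$
once $n\geq2(|\la|+|\mu|)$, and $\{\st_\la\}$ is the only family of symmetric
functions with
\[
e_r=\st_{1^r}+\st_{1^{r-1}}\quad\text{for all $r\geq1$}
\qquad\text{and}\qquad
\st_\la\st_\mu=\sum_\nu\gb_{\la\mu}^\nu\st_\nu\quad\text{for all $\la,\mu$.}
\]
\end{mainpart}

\begin{proof}
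For $n\geq2(|\la|+|\mu|)$, the class function $w\mapsto(\st_\la\st_\mu)[w]$ is
the character of $S^{\la[n]}\otimes S^{\mu[n]}$. Proposition \ref{prop:basis}
with $f=\st_\la\st_\mu$ therefore gives the stability and the product rule. The
identity for $e_r$ follows from \eqref{eq:hook}, Proposition \ref{prop:eval}
and \eqref{eq:vanish}.

Suppose that $\{t_\la\}$ satisfies the same equations, and again let $\phi$ be
the linear map with $\phi(\st_\la)=t_\la$. The first set of equations gives
$\phi(e_r)=e_r$ for $r\geq1$. The second gives $\phi(fg)=\phi(f)\phi(g)$ for
all $f$ and $g$, by bilinearity. Taking $f=1$ and $g=e_1$ shows that
$\phi(1)=1$. Since the $e_r$ generate $Sym$, the map $\phi$ is the identity.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\section{The leading term of an irreducible character function}

The triangularity on which the earlier constructions rest was not needed above.
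We record here that it can also be read from \eqref{eq:def}.

\begin{prop}
The difference $\st_\la-s_\la$ is an integer combination of Schur functions of
degree less than $|\la|$.
\end{prop}

\begin{proof}
The exponents $a_u$ are integers, so $\st_\la\in\ZZ[e_1,e_2,\ldots]$. A term of
$\Delta K$ contributes to the part of $\st_\la$ of degree $|\la|$ only if its
degree in $Sym$ equals its total degree in $y$. This forces us to take the term
$1$ from each factor $1-y_i$ and from each factor $D(u)^{a_u}$ with
$\deg u\geq2$. Since $a_{y_i}=-1$, what remains is
\[
[y^\la]\prod_{1\leq i<j\leq\ell}\Big(1-\frac{y_j}{y_i}\Big)
\prod_{i=1}^\ell\sum_{r\geq0}h_ry_i^r
=\det\big(h_{\la_i-i+j}\big)=s_\la ,
\]
by the Vandermonde and Jacobi--Trudi identities \cite[Section I.3]{Mac}.
\end{proof}

Hence $\{\st_\la\}$ is also a basis over $\ZZ$. Comparing the terms of top
degree in parts (2) and (3) recovers two more classical facts. We have
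$r_{\la\mu}=\delta_{\la\mu}$ when $|\mu|\geq|\la|$, and $\gb_{\la\mu}^\nu$ is
the Littlewood--Richardson coefficient $c_{\la\mu}^\nu$ when
$|\nu|=|\la|+|\mu|$.

\section{Appendix: Computing with the product formula}

Only the exponents $a_u$ with $\deg u\leq|\la|$ affect $\st_\la$, so
\eqref{eq:def} is a finite calculation.

\begin{example}
Let $\la=(2,1)$. Up to terms of degree at least $4$,
\[
1+y_1+y_2\equiv
\frac{(1-y_1^2)(1-y_1y_2)(1-y_2^2)}{(1-y_1)(1-y_2)(1-y_1^2y_2)(1-y_1y_2^2)} .
\]
Replacing each $1-u$ by $D(u)$ gives $K$ to the same order. If $k_{ij}$ denotes
the coefficient of $y_1^iy_2^j$ in $K$, then
\[
k_{10}=h_1,\quad k_{11}=h_1^2-h_1,\quad k_{30}=h_3-h_1^2,\quad
k_{21}=h_2h_1-2h_1^2+h_1 .
\]
Since $\Delta=(1-y_1)(1-y_2)(1-y_2/y_1)$, we find
\[
\st_{21}=k_{21}-k_{30}-k_{11}+k_{10}=s_{21}-2s_2-2s_{11}+3s_1 .
\]
At the identity of $S_n$ this equals $n(n-2)(n-4)/3$, which is the dimension of
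$S^{(n-3,2,1)}$ for $n\geq5$.
\end{example}

\end{document}
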